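\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mb}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}

\title[A sharp threshold for wave pulses]{A sharp threshold for wave pulses and focus-focus chaos in a reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a two-component reaction-diffusion system of predator-prey origin in which Villar-Sep\'ulveda, Aguirre and Bre\~na-Medina found many traveling waves numerically. We determine exactly when the system has slow, small wave pulses in the limit of a large growth coefficient: the interaction coefficients must satisfy $a>b$ and the diffusion ratio must satisfy $d>1$. For $d\le\min\{7/5,(a/b)^{3/2}\}$ we prove that these pulses are focus-focus homoclinic orbits, accompanied by chaotic waves, wave trains and pulses with any number of bumps. We also prove that the primary pulses are unstable, and we obtain saddle-focus pulses and wave fronts of any prescribed speed. No step of the proofs is computer-assisted.
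\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Homoclinic orbits organize much of the complicated behavior of vector fields. A homoclinic orbit to a focus-focus equilibrium, which needs at least four dimensions, is generically surrounded by horseshoes and by subsidiary homoclinic bifurcations~\cite{shil67,glen,HS}. The traveling wave equations of two-component reaction-diffusion systems are four-dimensional, so they are a natural place to look for such orbits. However, at nonzero speed these equations are neither reversible nor conservative, and the usual existence arguments do not apply.

We consider the system
\begin{equation}\label{edp}
\left\{\begin{array}{l}
u_t=du_{xx}+su(u-m)(1-u)(u+v)-auv,\\[1ex]
v_t=v_{xx}+buv-gv(u+v),
\end{array}\right.
\end{equation}
with $a,d,s>0$, $b>g>0$ and $0<m<1$. It was introduced by Villar-Sep\'ulveda, Aguirre and Bre\~na-Medina~\cite{VAB}, who based it on a predator-prey model with an Allee effect~\cite{AFG}. For $(a,b,g,s)=(24,19,1,100)$ they computed focus-focus pulses with up to three bumps, saddle-focus pulses, wave trains and fronts. They noticed that their focus-focus pulses all have $d>1$, and that all their waves appear to be unstable. The evidence for these waves is numerical.

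The purpose of this paper is to prove that focus-focus pulses exist in \eqref{edp} and to identify the conditions that produce them. For every $a>b$ and every $d>1$ we construct pulses of each small speed when $s$ is large. We show that both inequalities are necessary in this regime. We then give an explicit range of $d$ in which the pulses are of focus-focus type. For the coefficients $a,b,g$ of~\cite{VAB} this range is $1<d\le 7/5$.

The closest rigorous result that we know is due to Barrientos, Ib\'a\~nez and Rodr\'iguez~\cite{BIR}. They obtain focus-focus homoclinic orbits in generic unfoldings of the nilpotent singularity of codimension four. They do so by perturbing the pulse of Amick and Toland~\cite{AT} at a point where its eigenvalues are real and double; see also~\cite{BCT}. System \eqref{edp} does not unfold that singularity generically, because both odd coefficients of its characteristic polynomial are multiples of the speed. Moreover, a result near one singular point would not give a threshold valid for all $a/b$ and $d$. Here we control the pulse throughout the region where the rest state is hyperbolic, including where its tails oscillate strongly. For systems of FitzHugh--Nagumo type, standing and traveling pulses have been constructed variationally~\cite{CC1,CC2}, and traveling pulses with oscillatory tails have been studied numerically in a three-component model~\cite{NW}.

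Our approach has three steps. An exact rescaling turns \eqref{edp} into a perturbation of a quadratic activator-inhibitor system. The standing pulses of that system are then continued globally within the class of functions with positive Fourier transform. Finally, we locate the parameters at which they begin to drift. Several ideas are borrowed. Positivity in Fourier space is an established tool for solitary waves~\cite{albert,LS}, and continuation to a solvable limit is used to prove uniqueness in~\cite{FL}. The sum of squares in \S\ref{sec:standing} is modeled on the linearized collision operator of kinetic theory. The form of the drift condition is classical for activator-inhibitor systems~\cite{KM,OBSP,yan}; the work lies in deciding when it can be met.

The paper is organized as follows. In \S\ref{sec:prelim} we state the results and rescale the system. Standing pulses are constructed in \S\ref{sec:standing}, and the drift condition is analyzed in \S\ref{sec:drift}. Wave pulses and their instability are treated in \S\ref{sec:pulses}, and the necessity of the threshold in \S\ref{sec:sharp}. Chaos, wave trains and multiple pulses are obtained in \S\ref{sec:chaos}, and saddle-focus pulses and fronts in \S\ref{sec:fronts}. We close with a discussion in \S\ref{sec:discussion}.

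\section{Preliminaries and main results}
\label{sec:prelim}

Throughout, we write
\[
\beta=b-g,\qquad \rho=\frac ab,\qquad \tau=\frac{\rho}{d},\qquad \delta^2=(1-m)^2-\frac{4\rho\beta}{s}.
\]
If $\delta^2>0$, we take $\delta>0$. Then \eqref{edp} has two positive steady states $\mb p=(p_u,p_v)$ and $\mb q=(q_u,q_v)$, where
\[
p_u=\frac{1+m-\delta}{2},\qquad q_u=\frac{1+m+\delta}{2},\qquad p_v=\frac{\beta}{g}p_u,\qquad q_v=\frac{\beta}{g}q_u .
\]
Note that $1/2<q_u<1$.

A traveling wave of speed $c>0$ is a bounded solution $(u,v)=(U,V)(x+ct)$. All waves below satisfy $U,V>0$. Wave pulses, fronts and trains correspond to homoclinic, heteroclinic and periodic orbits of the vector field in $\R^4$ satisfied by $(U,V,U',V')$. We denote its equilibria again by $\mb p$ and $\mb q$. A homoclinic orbit is \emph{non-degenerate} if the tangent spaces of the stable and unstable manifolds meet only in the direction of the flow. A wave is \emph{spectrally unstable} if the linearization of \eqref{edp} about it, in the moving frame and on $L^2(\R)^2$, has spectrum with positive real part.

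\begin{thm}\label{thm:exist}
Let $a>b>g>0$ and $d>1$. There are $c_0,s_0,C>0$ such that, for every $0<c<c_0$ and every $s>s_0$, there is a value
\[
m_*=1-2\sqrt{\rho\beta/s}+O(s^{-3/2})
\]
at which \eqref{edp} has a wave pulse of speed $c$ asymptotic to $\mb q$. The pulse satisfies
\begin{equation}\label{size}
s\|(U,V)-\mb q\|_{L^1}\le C,\qquad C^{-1}\le s\|(U,V)-\mb q\|_{L^\infty}\le C .
\end{equation}
Its homoclinic orbit $\Gamma$ is non-degenerate, and the pulse is spectrally unstable.
\end{thm}

\begin{thm}\label{thm:sharp}
Fix $a,d>0$ and $b>g>0$. Suppose that, along a sequence of parameters $(s,m)$ and speeds $c>0$ with $c\to0$ and $cs\to\infty$, system \eqref{edp} has wave pulses asymptotic to $\mb q$ that satisfy \eqref{size} with a fixed $C$. Then $a>b$ and $d>1$.
\end{thm}

Hence such a sequence exists if and only if $a>b$ and $d>1$.

In the next statement, a \emph{bump} is one excursion of an orbit along $\Gamma$. The distance between consecutive bumps is the return time to a fixed cross section of $\Gamma$.

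\begin{thm}\label{thm:chaos}
Let $a>b>g>0$ and
\begin{equation}\label{range}
1<d\le\min\{7/5,\,(a/b)^{3/2}\}.
\end{equation}
Then $c_0$, $s_0$ and $m_*$ in Theorem~\ref{thm:exist} can be chosen so that $\mb q$ is a focus-focus, with eigenvalues $-\alpha\pm i\omega$ and $\alpha_u\pm i\omega_u$, where $0<\alpha<\alpha_u$. Moreover, the following hold.
\begin{enumerate}
\item At $m=m_*$, for each $n\ge2$, there are disjoint compact intervals $I_1,\dots,I_n$ such that every sequence $(i_j)\in\{1,\dots,n\}^{\mathbb Z}$ is realized by a wave of speed $c$ whose $j$th distance between bumps lies in $I_{i_j}$. Periodic sequences are realized by wave trains. In particular, the flow has a compact invariant set of positive topological entropy.
\item For each $N\ge2$, there are values of $m$ arbitrarily close to $m_*$ at which \eqref{edp} has a pulse of speed $c$ with exactly $N$ bumps.
\end{enumerate}
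\end{thm}

For $(a,b)=(24,19)$ we have $(a/b)^3>2>(7/5)^2$, so \eqref{range} reads $1<d\le7/5$.

\subsection*{An exact rescaling}
Define
\begin{equation}\label{param}
\eps=\frac{dg\beta}{sbq_u^2},\qquad \sigma=\frac{\delta}{\eps q_u},\qquad \gamma=\frac{c}{\sqrt{\beta q_u}},
\end{equation}
and set $u=q_u(1-\eps\eta)$, $v=q_v(1-\eps\zeta)$. Multiply $t$ by $\beta q_u$ and $x$ by $\sqrt{\beta q_u}$. Since $s(u-m)(1-u)=\rho\beta+s(q_u-u)(u-p_u)$, system \eqref{edp} becomes
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
d^{-1}\eta_t=\eta_{xx}+(1-\eps\eta)\big[\tau(\eta-\zeta)-\eta(\sigma-\eta)(1-\eps\ell)\big],\\[1ex]
\zeta_t=\zeta_{xx}+(1-\eps\zeta)(\eta-\zeta),
\end{array}\right.
\end{equation}
where $\ell=(g\eta+\beta\zeta)/b$. Its waves, as functions of $z=x+\gamma t$, solve
\begin{equation}\label{sist}
\left\{\begin{array}{l}
\eta''-\kappa\eta'+\tau(\eta-\zeta)-\sigma\eta+\eta^2=\eps N_1,\\[1ex]
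\zeta''-\gamma\zeta'+\eta-\zeta=\eps N_2,
\end{array}\right.
\end{equation}
with $\kappa=\gamma/d$. Here $N_1$ and $N_2$ are polynomials in $(\eta,\zeta,\sigma,\eps)$ that are at least quadratic in $(\eta,\zeta)$. The state $\mb q$ is now the origin.

We write $Z=(\eta,\zeta,\eta',\zeta')$ and
\[
H=\tfrac12(\eta'^2-\tau\zeta'^2)-P(\eta,\zeta),\qquad P=\tfrac12\sigma\eta^2-\tfrac13\eta^3-\tfrac12\tau(\eta-\zeta)^2 .
\]
Along solutions of \eqref{sist},
\begin{equation}\label{energy}
H'=\kappa\eta'^2-\tau\gamma\zeta'^2+\eps(N_1\eta'-\tau N_2\zeta').
\end{equation}
Norms and inner products without a subscript are those of $L^2(\R)$.

\section{Standing pulses of the limit system}
\label{sec:standing}

For $\kappa=\gamma=\eps=0$, system \eqref{sist} is
\begin{equation}\label{limit}
\eta''=(\sigma-\tau)\eta+\tau\zeta-\eta^2,\qquad \zeta''=\zeta-\eta ,
\end{equation}
and $H$ is conserved. In this section we also allow $\tau=0$.

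A bounded solution has $\zeta=G\eta$, where $G=(1-\partial^2)^{-1}$ is convolution with $\frac12e^{-|z|}$. Hence $M\eta=\eta^2$, where $M$ is the Fourier multiplier with symbol
\[
M(\xi)=\xi^2+\sigma-\tau+\frac{\tau}{1+\xi^2}.
\]
The minimum of $M$ is $\sigma-\sigma_0(\tau)$, where $\sigma_0(\tau)=(\max\{\sqrt\tau-1,0\})^2$. It is attained only at $\pm\xi_0$, where $1+\xi_0^2=\max\{1,\sqrt\tau\}$. The eigenvalues of \eqref{limit} at the origin solve
\begin{equation}\label{char}
\lambda^4-(1+\sigma-\tau)\lambda^2+\sigma=0 .
\end{equation}
On the connected set
\[
\mathcal H=\{(\sigma,\tau):\ \tau\ge0,\ \sigma>\sigma_0(\tau)\}
\]
the symbol $M$ is positive, and the origin has two stable and two unstable eigenvalues.

For $(\sigma,\tau)\in\mathcal H$, we call a nonzero homoclinic solution of \eqref{limit} \emph{Fourier-positive} if
\[
\eta(z)=\int F(\xi)e^{i\xi z}\,d\xi\quad\text{with } F\ge0 .
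\]
Then $F$ is even, analytic and rapidly decreasing, and
\begin{equation}\label{conv}
MF=F*F .
\end{equation}
The zeros of $F$ are isolated, so \eqref{conv} gives $F>0$ everywhere. The functions $\eta$ and $\zeta$ are even, they are bounded in modulus by $\eta(0)$, and $\eta''(0),\zeta''(0)<0$. Integrating \eqref{conv}, and using $H=0$ at $z=0$, we obtain
\begin{equation}\label{bounds}
\int MF=\eta(0)^2,\qquad \min M\le\eta(0)\le\tfrac32\sigma .
\end{equation}

\begin{pro}\label{pro:kernel}
If $\eta$ is Fourier-positive, then the kernel of the self-adjoint operator $L=M-2\eta$, with domain $H^2(\R)$, is spanned by $\eta'$.
\end{pro}

\begin{proof}
For $\tau=0$ the operator is a Schr\"odinger operator on the line, whose eigenvalues are simple. So let $\tau>0$, and let $Q$ be the quadratic form of $L$ on real functions in $H^1$. Since $\eta$ is even, odd and even functions can be treated separately.

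\emph{Odd functions.} An odd $\phi$ can be written as $\phi=\int ihFe^{i\xi z}d\xi$, with $h$ real, odd and locally integrable. Put $\xi_3=-\xi_1-\xi_2$, $h_j=h(\xi_j)$ and
\[
d\Lambda=2\pi F(\xi_1)F(\xi_2)F(\xi_3)\,d\xi_1d\xi_2 .
\]
This measure is invariant under permutations of $(\xi_1,\xi_2,\xi_3)$. By Plancherel's theorem and \eqref{conv},
\[
\langle M\phi,\phi\rangle=\int h_1^2\,d\Lambda,\qquad \int\eta\phi^2=-\int h_1h_2\,d\Lambda .
\]
The second integral converges absolutely by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{square}
Q(\phi)=\tfrac13\int(h_1+h_2+h_3)^2\,d\Lambda\ge0 .
\end{equation}
Equality forces $h(\xi_1+\xi_2)=h(\xi_1)+h(\xi_2)$ almost everywhere. Applying $\partial_{\xi_1}\partial_{\xi_2}$ in the sense of distributions gives $h''=0$. Thus $h$ is linear and $\phi$ is a multiple of $\eta'$.

\emph{Even functions.} Let $\psi\in H^1$ be even with $\psi(0)=0$. Then $\tilde\psi=\operatorname{sgn}(z)\psi$ is odd and lies in $H^1$. The local terms of $Q$ agree on $\psi$ and $\tilde\psi$, and the kernel of $G$ gives
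\[
Q(\psi)=Q(\tilde\psi)+2\tau\Big(\int_0^\infty e^{-z}\psi\,dz\Big)^2 .
\]
If $Q(\psi)\le0$, both terms on the right vanish. Then $\psi$ is a multiple of $\eta'$ on $z>0$. But
\[
\int_0^\infty e^{-z}\eta'\,dz=\zeta(0)-\eta(0)=\zeta''(0)<0,
\]
so $\psi=0$.

Now let $\phi$ be an even element of the kernel. Set $t=\phi(0)/\eta(0)$ and $\psi=\phi-t\eta$. Then $\psi(0)=0$ and
\[
Q(\psi)=t^2Q(\eta)=-t^2\langle M\eta,\eta\rangle\le0 .
\]
Hence $\psi=0$. This gives $t=0$, and so $\phi=0$.
\end{proof}

To continue these pulses globally, we must rule out their splitting into distant bumps.

\begin{pro}\label{pro:compact}
Let $\eta_n$ be Fourier-positive pulses for parameters $(\sigma_n,\tau_n)\to(\sigma,\tau)\in\mathcal H$. Then a subsequence converges in $H^2$ to a Fourier-positive pulse.
\end{pro}

\begin{proof}
By \eqref{bounds} and \eqref{limit}, the solutions $Z_n$ and their derivatives are uniformly bounded. By the stable manifold theorem, there is $r$ with $0<r<\inf\eta_n(0)$ such that any solution with $|Z|\le r$ on $[z_0,\infty)$ decays exponentially there, with constants independent of $n$. Let $z_n>0$ be the last point at which $|Z_n|=r$.

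If $(z_n)$ is bounded, the even functions $\eta_n,\zeta_n$ and their derivatives decay at a uniform exponential rate. The Arzel\`a--Ascoli theorem then gives convergence of a subsequence in $H^2\cap L^1$. The limit has a nonnegative Fourier transform, and it is nonzero by \eqref{bounds}.

Suppose instead that $z_n\to\infty$. By \eqref{bounds}, the measures $F_n\,d\xi$ are bounded and tight. Along a subsequence,
\[
e^{ij\xi z_n}F_n\,d\xi\longrightarrow\mu_j,\qquad j=0,1,2,
\]
against bounded continuous functions. The Fourier transform of $\mu_j$ is the limit of $\eta_n(\cdot+jz_n)$. Passing to the limit in \eqref{conv} gives $\mu_j=M^{-1}(\mu_j*\mu_j)$.

The uniform decay beyond $z_n$ shows that $\mu_2=0$. On the other hand, $\mu_1\ne0$. Indeed, $Z_n(\cdot+z_n)$ tends to a nonzero bounded solution of \eqref{limit}, and such a solution cannot have $\eta\equiv0$.

For a continuous, compactly supported $\chi\ge0$ and any real $\theta$,
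\[
\Big(\int\chi\cos(\xi z_n+\theta)F_n\Big)^2\le\int\chi F_n\int\chi\,\frac{1+\cos(2\xi z_n+2\theta)}{2}F_n .
\]
Letting $n\to\infty$ and optimizing over $\theta$, we get $|\int\chi\,d\mu_1|\le2^{-1/2}\int\chi\,d\mu_0$. Thus $|\mu_1|\le2^{-1/2}\mu_0$ as measures. However, any bound $|\mu_1|\le t\mu_0$ implies
\[
|\mu_1|\le M^{-1}(|\mu_1|*|\mu_1|)\le t^2\mu_0 .
\]
Iterating gives $\mu_1=0$, a contradiction.
\end{proof}

\begin{pro}\label{pro:family}
For every $(\sigma,\tau)\in\mathcal H$ there is exactly one Fourier-positive pulse. It depends analytically on $(\sigma,\tau)$ in $H^2$.
\end{pro}

\begin{proof}
Let $\eta$ be such a pulse. By Proposition~\ref{pro:kernel}, the Fredholm operator $L$ is invertible on even functions. So $\eta$ has a locally unique analytic continuation $\tilde\eta$ among even solutions. We check that $\tilde\eta$ is Fourier-positive.

Its transform $\tilde F$ is real and is close to $F$ in $L^1\cap L^2$. By \eqref{conv} it is also uniformly close to $F$. Choose $\Xi$ with $M>8\|F\|_{L^1}$ for $|\xi|\ge\Xi$. For nearby parameters, $\tilde F>0$ on $[-\Xi,\Xi]$. Outside this interval, its negative part satisfies $\tilde F_-\le2\tilde M^{-1}(\tilde F_+*\tilde F_-)$. Integration gives $\|\tilde F_-\|_{L^1}\le\frac12\|\tilde F_-\|_{L^1}$, so $\tilde F\ge0$.

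Together with Proposition~\ref{pro:compact}, this shows that the number of Fourier-positive pulses is finite and locally constant on $\mathcal H$. For $\tau=0$ the only even pulse is $\frac32\sigma\operatorname{sech}^2(\sqrt\sigma z/2)$, and its Fourier transform is positive. Hence the number is one.
\end{proof}

\section{The drift condition}
\label{sec:drift}

By \eqref{energy}, a pulse of \eqref{sist} with $\eps=0$ and $\kappa=\gamma/d\neq0$ satisfies $\|\eta'\|^2=\rho\|\zeta'\|^2$. We therefore study the analytic function
\[
R(\sigma,\tau)=\frac{\|\eta'\|^2}{\|\zeta'\|^2},
\]
evaluated on the pulse of Proposition~\ref{pro:family}.

We need two relations. First, multiply the equations in \eqref{limit} by $\eta$ and $-\tau\zeta$, add, and integrate. With $D=\|\eta'\|^2-\tau\|\zeta'\|^2$, this gives $-D=2\int P-\frac13\int\eta^3$. Since $H=0$, we also have $D=2\int P$. Hence
\begin{equation}\label{poho}
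\|\eta'\|^2-\tau\|\zeta'\|^2=\tfrac16\int\eta^3=\tfrac16\langle M\eta,\eta\rangle .
\end{equation}
Second, let $\nu$ be the probability measure proportional to $\xi^2F^2\,d\xi$. From the definition of $R$ and from $Q(\eta')=0$,
\begin{equation}\label{nu}
\frac1R=\int\frac{d\nu}{(1+\xi^2)^2},\qquad \int M\,d\nu\le2\eta(0).
\end{equation}

\begin{pro}\label{pro:range}
For each $\tau>0$, the range of $R(\cdot,\tau)$ on $(\sigma_0(\tau),\infty)$ is exactly $(\max\{1,\tau\},\infty)$. Moreover, $R\to\max\{1,\tau\}$ as $\sigma\downarrow\sigma_0(\tau)$, and $R\to\infty$ as $\sigma\to\infty$.
\end{pro}

\begin{proof}
We have $R>1$ by \eqref{nu} and $R>\tau$ by \eqref{poho}. It remains to prove the two limits.

Since $M\ge\sigma-\tau$ and $\|\zeta'\|\le\frac12\|\eta\|$, equation \eqref{poho} gives $R\ge\tau+\frac23(\sigma-\tau)$ for $\sigma\ge\tau$. This proves the second limit.

For the first, write $\sigma=\sigma_0+r^2$ with $0<r<1$. Constants $C$ below depend only on $\tau$. On $I=[\xi_0-r,\xi_0+r]$ we have $M\le Cr^2$. We use the inequality $2\le F(\xi)/F(\xi')+F(\xi')/F(\xi)$, symmetry, and \eqref{conv}:
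\[
r\int_{-r}^rF\le\iint_{I\times I}F(\xi-\xi')\,d\xi\,d\xi'
\le\int_I\frac{F*F}{F}=\int_IM\le Cr^3 .
\]
Applying \eqref{conv} again, we obtain
\[
\iint_{|\xi-\xi'|\le r}F(\xi)F(\xi')\,d\xi\,d\xi'=\int_{-r}^rMF\le Cr^2 .
\]

By \eqref{bounds}, there is $\Xi$ independent of $r$ such that $\int_{-\Xi}^{\Xi}F\ge\frac12\eta(0)$. Cover $[-\Xi,\Xi]$ by at most $C/r$ disjoint intervals $I_j$ of length $r$. The last double integral is at least
\[
\sum_j\Big(\int_{I_j}F\Big)^2\ge C^{-1}r\,\eta(0)^2 .
\]
Therefore $\eta(0)^2\le Cr\to0$.

Now \eqref{nu} gives $\int(M-\min M)\,d\nu\to0$. This integrand is independent of $\sigma$, vanishes only at $\pm\xi_0$, and tends to infinity with $|\xi|$. So $\nu$ concentrates at $\pm\xi_0$, and $R\to(1+\xi_0^2)^2=\max\{1,\tau\}$.
\end{proof}

Since $\tau=\rho/d$, the equation $R(\sigma,\tau)=\rho$ is solvable precisely when $\rho>1$ and $d>1$. The next result identifies the type of the equilibrium at its solutions.

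\begin{pro}\label{pro:focus}
Assume $\rho>1$ and \eqref{range}. If $(\sigma,\tau)\in\mathcal H$ and $R(\sigma,\tau)=\rho=d\tau$, then no root of \eqref{char} is real or purely imaginary.
\end{pro}

\begin{proof}
The claim is equivalent to $|1+\sigma-\tau|<2\sqrt\sigma$, that is, to
\[
|1-\sqrt\sigma|<\sqrt\tau<1+\sqrt\sigma .
\]
The right-hand inequality holds throughout $\mathcal H$.

If $\sigma\ge\tau$, then $M(\xi)>\xi^2+\tau\xi^2(1+\xi^2)^{-2}$. In that case \eqref{poho} gives $6(R-\tau)>R+\tau$, which means $d>7/5$. Hence $\sigma<\tau$, and in particular $\sqrt\sigma-1<\sqrt\tau$.

It remains to prove $1-\sqrt\sigma<\sqrt\tau$, and we may assume $\tau<1$. With $w=(1+\xi^2)^{-2}$,
\[
M-\sigma\ge\frac{\xi^4}{1+\xi^2}=w^{-1/2}+w^{1/2}-2 .
\]
The right-hand side is convex in $w\in(0,1]$. Jensen's inequality, \eqref{nu} and \eqref{bounds} give
\[
2\sigma\ge\rho^{1/2}+\rho^{-1/2}-2=(\rho^{1/4}-\rho^{-1/4})^2 .
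\]
Since $d\le\rho^{3/2}$, we have $\sqrt\tau\ge\rho^{-1/4}$. Thus
\[
\sqrt{2\sigma}\ge(\rho^{1/4}+1)(1-\rho^{-1/4})>2(1-\sqrt\tau),
\]
which completes the proof.
\end{proof}

\section{Wave pulses and their instability}
\label{sec:pulses}

We now prove Theorem~\ref{thm:exist}. Fix $a>b$ and $d>1$. By Proposition~\ref{pro:range}, there are $\sigma_+>\sigma_->\sigma_0(\tau)$ with
\[
R(\sigma_-,\tau)<\rho<R(\sigma_+,\tau).
\]

\subsection{Continuation of the standing pulse}
We regard $\kappa$ in \eqref{sist} as an unknown and add the condition $\eta'(0)=0$. This defines an analytic map
\[
H^2\times H^2\times\R\longrightarrow L^2\times L^2\times\R
\]
with parameters $(\sigma,\gamma,\eps)$. For $\gamma=\eps=0$ it vanishes at the Fourier-positive pulse, with $\kappa=0$. After the second component is eliminated by means of $G$, its derivative there is
\[
(\phi,\dot\kappa)\longmapsto\big(-L\phi-\dot\kappa\,\eta',\ \phi'(0)\big).
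\]
This map is invertible, because $L$ is self-adjoint and Fredholm with kernel $\R\eta'$, and $\eta''(0)\ne0$.

The implicit function theorem gives a locally unique analytic family of pulses, with $\kappa=K(\sigma,\gamma,\eps)$. The family is defined for $\sigma$ in a neighborhood of $[\sigma_-,\sigma_+]$ and for all small $(\gamma,\eps)$.

The reflection $z\mapsto-z$ changes the signs of $\kappa$ and $\gamma$. By uniqueness, $K$ is odd in $\gamma$, so $K=\gamma\,\Theta(\sigma,\gamma,\eps)$ with $\Theta$ analytic. Integrating \eqref{energy} for $\eps=0$ and letting $\gamma\to0$, we find
\begin{equation}\label{theta}
\Theta(\sigma,0,0)=\frac{\tau}{R(\sigma,\tau)} .
\end{equation}
For $\gamma\neq0$, the pulse is a wave of \eqref{scaled} exactly when $\Theta=1/d=\tau/\rho$.

\subsection{Choice of $m$}
For $\hat\sigma\in[\sigma_-,\sigma_+]$, put
\[
\delta=\frac{dg\beta}{sb}\,\hat\sigma,\qquad m=1-\sqrt{\delta^2+4\rho\beta/s}.
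\]
For large $s$, this is a strictly monotone analytic parametrization of an interval of values $m\in(0,1)$. On this interval $m=1-2\sqrt{\rho\beta/s}+O(s^{-3/2})$, and \eqref{param} gives $\sigma=q_u\hat\sigma$. Hence $(\sigma,\gamma,\eps)\to(\hat\sigma,0,0)$ uniformly as $c\to0$ and $s\to\infty$.

By \eqref{theta}, the analytic function $\Theta-1/d$ of $m$ has opposite signs at the two ends of the interval, provided $c<c_0$ and $s>s_0$. It therefore has an isolated zero $m_*$ at which it changes sign. This gives the pulse.

As $c\to0$ and $s\to\infty$, the corresponding value of $\sigma$ approaches the compact set
\begin{equation}\label{Sigma}
\Sigma=\{\sigma\in[\sigma_-,\sigma_+]:\ R(\sigma,\tau)=\rho\}.
\end{equation}
The rescaled pulses stay close in $H^2$ to a compact family of nonzero standing pulses. They are also bounded in $L^1$, because the linear part of \eqref{sist} has an integrable Green's function and the remaining terms are at least quadratic. Since $\eps$ is comparable to $1/s$, we obtain \eqref{size} and $U,V>0$.

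\subsection{Non-degeneracy and splitting}
\label{sec:split}
Let $\mathcal L$ be the linearization of \eqref{sist} in $(\eta,\zeta)$ at the pulse. The bordered operator
\[
(\phi,\psi,\dot\kappa)\longmapsto\big(\mathcal L(\phi,\psi)-\dot\kappa(\eta',0),\ \phi'(0)\big)
\]
remains invertible, and $\eta''(0)\ne0$. It follows that the kernel of $\mathcal L$ is spanned by $(\eta',\zeta')$, so $\Gamma$ is non-degenerate.

It also follows that $(\eta',0)$ is not in the range of $\mathcal L$. In other words, the Melnikov integral with respect to $\kappa$ is nonzero. So the splitting distance $J^\infty$ between $W^u(\mb q)$ and $W^s(\mb q)$ near $\Gamma$ is a nonvanishing multiple of
\[
\kappa-K=\gamma(1/d-\Theta).
\]
As a function of $m$, it has an isolated zero at $m_*$ and changes sign there.

\subsection{Instability}
Consider first the linearization of \eqref{scaled} about a Fourier-positive pulse, with $\gamma=\eps=0$. For $\lambda\ge0$, the eigenvalue problem reduces to $(M_\lambda-2\eta)\phi=0$, where
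\[
M_\lambda(\xi)=\xi^2+\sigma-\tau+\frac\lambda d+\frac{\tau}{1+\lambda+\xi^2}.
\]
The dispersion relation of the rest state is $(1+\lambda+\xi^2)M_\lambda(\xi)=0$. There are two cases.

If this relation has a root with $\operatorname{Re}\lambda>0$ for some real $\xi$, the same is true for nearby parameters. Then the essential spectrum is unstable.

Otherwise, the spectrum in $\operatorname{Re}\lambda>0$ consists of isolated eigenvalues of finite multiplicity, and $M_\lambda>0$ for all $\lambda\ge0$. The bottom of the spectrum of the self-adjoint operator $M_\lambda-2\eta$ depends continuously on $\lambda$. It is negative at $\lambda=0$, since $Q(\eta)<0$, and it is positive for large $\lambda$. So it vanishes at some $\lambda_0>0$. There it lies below the essential spectrum $[\min M_{\lambda_0},\infty)$, and hence it is an eigenvalue. Thus $\lambda_0$ is an unstable eigenvalue of the pulse. It persists under perturbations that are small as maps from $H^2$ to $L^2$~\cite{kato}.

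In both cases, all nearby pulses are unstable. Compactness of $[\sigma_-,\sigma_+]$ makes the choice of $c_0$ and $s_0$ uniform. This proves Theorem~\ref{thm:exist}.\qed

\section{Necessity of the threshold}
\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. No symmetry or Fourier positivity is assumed here. We omit the index of the sequence. By hypothesis, $\gamma\to0$ and $\eps/\gamma\to0$. The pair $(\eta,\zeta)$ is bounded in $L^1\cap L^\infty$, and its supremum norm is bounded away from zero.

\emph{Bounds.} The maximum principle for the second equation gives $\|\zeta\|_{L^\infty}\le\|\eta\|_{L^\infty}$. Translate so that $|\eta|$ is largest at $z=0$. At that point the first equation gives $(\sigma-\eta)(1-\eps\ell)\le2\tau$. Hence $\sigma$ is bounded, and we may assume that $\sigma\to\bar\sigma\ge0$. By \eqref{sist}, $Z$ and $Z'$ are bounded in $L^1\cap L^\infty$.

Along a subsequence, $Z$ converges locally uniformly to an integrable solution $\bar Z$ of \eqref{limit} with $\bar\eta(0)\ne0$. Also $\eta\rightharpoonup\bar\eta$ in $H^1$. Let $\bar M$ be the limiting symbol.

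\emph{The limiting symbol is nonnegative.} Integrating $\bar M\bar\eta=\bar\eta^2$ gives $\bar\sigma\int\bar\eta=\int\bar\eta^2$, so $\bar\sigma>0$. If $\bar\sigma<\sigma_0(\tau)$, then \eqref{char} has four distinct imaginary roots, and the linear flow at the origin is bounded. Variation of constants from $+\infty$ gives
\[
|\bar Z(z)|\le C\int_z^\infty|\bar Z|^2\le C\sup_{[z,\infty)}|\bar Z|\int_z^\infty|\bar Z| .
\]
This forces $\bar Z=0$ for large $z$, a contradiction. Hence $\bar M\ge0$, and $\bar M$ has at most two zeros.

\emph{Integral identities.} Integrating \eqref{energy} over $\R$ and dividing by $\gamma/d$, we obtain
\begin{equation}\label{driftapprox}
\|\eta'\|^2=\rho\|\zeta'\|^2+o(1).
\end{equation}
The same equation shows that $\sup|H|\to0$. Since also $|H|\le C|Z|^2$,
\[
\int|H|\le C\sup|H|^{1/2}\int|Z|\to0 .
\]
Moreover, $\zeta=G\eta+o(1)$ in $H^1$. The derivation of \eqref{poho} therefore remains valid up to $o(1)$. Combining it with \eqref{driftapprox} gives
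\begin{align*}
(\rho-\tau)\|\zeta'\|^2&=\tfrac16\langle\bar M\eta,\eta\rangle+o(1),\\
(\rho-1)\|\zeta'\|^2&=\|\eta'\|^2-\|G\eta'\|^2+o(1).
\end{align*}
Both quadratic forms on the right have nonnegative symbols that are positive almost everywhere. They are weakly lower semicontinuous on $H^1$ and positive at $\bar\eta$. Hence $\rho>\tau$ and $\rho>1$, that is, $d>1$ and $a>b$.\qed

\section{Homoclinic chaos, wave trains and multiple pulses}
\label{sec:chaos}

We prove Theorem~\ref{thm:chaos}. By Proposition~\ref{pro:focus}, the origin of \eqref{limit} is a focus-focus for every $\sigma$ in the compact set \eqref{Sigma}. After decreasing $c_0$ and increasing $s_0$, the same holds for $\mb q$ at $m=m_*$. The trace of the linearization of \eqref{sist} is $\kappa+\gamma>0$, so $\alpha<\alpha_u$.

The remaining statements are of the kind first obtained by Shilnikov~\cite{shil67} and Glendinning~\cite{glen}. We include their derivation because $J^\infty$ may vanish to higher order at $m_*$.

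We use Lin's method~\cite{lin,sandstede}; see also~\cite{HS}. For a non-degenerate homoclinic orbit to a focus-focus in $\R^4$ with $\alpha<\alpha_u$, it gives the following. Let $m$ be near $m_*$, and let $(T_j)$ be a sequence of sufficiently large times $T_j\le\infty$. Then there is a unique chain of orbit segments near $\Gamma$ whose $j$th segment returns to the cross section in time $T_j$, and whose jumps lie in a fixed direction. The value $T_j=\infty$ stands for a piece of $W^s(\mb q)$ followed by a piece of $W^u(\mb q)$. The jump before the $j$th segment is
\begin{equation}\label{lin}
J_j=J^\infty(m)+Ae^{-\alpha T_{j-1}}\sin(\omega T_{j-1}+\varphi)+O\big(e^{-\alpha'\inf_iT_i}\big).
\end{equation}
Here $A,\alpha,\omega,\varphi$ are continuous in $m$, and $\alpha'>\alpha(m_*)$ is a constant. The usual term of order $e^{-\alpha_uT_j}$ is included in the remainder. We have $A\ne0$ because there are no strong stable or strong unstable directions. For finite or periodic sequences, the jumps are continuous in the finite times and in $m$. The chain is an orbit exactly when all jumps vanish.

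For a large integer $k$, define the window
\[
W_k=\{T:\ |\omega T+\varphi-k\pi|\le\pi/4\}.
\]

\emph{Statement (1).} Take $m=m_*$, so that $J^\infty=0$. Let $I_i=W_{k+i}$ for $i=1,\dots,n$. If $k$ is large and all times lie in these windows, the second term of \eqref{lin} dominates the remainder at the endpoints of each window. Thus $J_{j+1}$ has opposite signs when $T_j$ is at the two ends of its window, whatever the other times are.

For a periodic sequence $(i_j)$, the Poincar\'e--Miranda theorem gives a common zero of the finitely many jumps. This is a wave train. An arbitrary sequence is a limit of periodic ones, and a locally uniform limit of the corresponding orbits realizes it. The return map on the closure of these orbits has the full shift on $n$ symbols as a factor. Since the return times are bounded, the flow has positive entropy.

\emph{Statement (2).} Take $T_0=T_N=\infty$ and $T_1,\dots,T_{N-1}\in W_k$. We must solve $J_1=\dots=J_N=0$ for $m$ and these $N-1$ times.

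Put $t_k=k\pi/\omega(m_*)$ and fix $\alpha(m_*)<\alpha_1<\alpha_2<\alpha_3<\alpha'$. For $m$ near $m_*$ and large $k$, the remainder in \eqref{lin} is at most $e^{-\alpha_3t_k}$. At the endpoints of $W_k$, the oscillatory term has modulus at least $e^{-\alpha_1t_k}$.

Let $E_k$ be the closure of the component of $\{m:|J^\infty(m)|<e^{-\alpha_2t_k}\}$ that contains $m_*$. By \S\ref{sec:split}, the intervals $E_k$ shrink to $m_*$, and $J^\infty$ takes the opposite values $\pm e^{-\alpha_2t_k}$ at their ends.

Use $m\in E_k$ and the phases $\omega T_j+\varphi$ as coordinates on a box. The jump $J_1$ has no oscillatory term, so it has opposite signs on the two faces determined by $m$. Each $J_{j+1}$ has opposite signs on the two faces determined by $T_j$. The Poincar\'e--Miranda theorem gives a pulse with $N$ bumps at some $m\in E_k$.

All these waves stay near $\Gamma\cup\{\mb q\}$, so they are positive.\qed

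\section{Saddle-focus pulses and wave fronts}
\label{sec:fronts}

On the boundary $a=b$ of the threshold there is a singularity that produces saddle-focus pulses and fronts. Here neither a small speed nor a large $s$ is needed, and the result is an application of known theory.

Consider a family of vector fields in $\R^3$ of the form
\begin{equation}\label{nf}
x_1'=x_2,\qquad x_2'=x_3,\qquad x_3'=\mu_1+\mu_2x_2+\mu_3x_3+x_1^2+\chi x_1x_2+\cdots,
\end{equation}
where $\mu_1,\mu_2,\mu_3$ are independent parameters and $\chi\ne0$. The dots denote the other terms of second and higher order in $(x,\mu)$. By~\cite{IR} and \cite[Theorems A and C and the discussion following them]{BIR}, there are arbitrarily small $\mu$ for which \eqref{nf} has a small heteroclinic cycle between its two saddle-foci. This cycle unfolds into homoclinic orbits to each of them that satisfy Shilnikov's eigenvalue condition for chaos.

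\begin{pro}\label{pro:saddle}
Fix $b>g>0$, $s>4\beta$ and any speed $c>0$. Put
\[
m_0=1-2\sqrt{\beta/s},\qquad d_0=1+\frac{2c^2}{\beta(1+m_0)} .
\]
Every neighborhood of $(m,a,d)=(m_0,b,d_0)$ contains parameters at which \eqref{edp} has fronts of speed $c$ from $\mb p$ to $\mb q$ and from $\mb q$ to $\mb p$. It also contains parameters with a chaotic saddle-focus pulse to $\mb p$, and parameters with one to $\mb q$.
\end{pro}

\begin{proof}
The positive equilibria satisfy $v=\beta u/g$ and $(2u-1-m)^2=\delta^2$. They therefore undergo a non-degenerate fold, unfolded by $\delta^2$. Put $\vartheta=(bs/g)\,u(1+m-2u)$. The characteristic polynomial of the traveling wave equations at such an equilibrium is
\[
d\lambda^4-c(1+d)\lambda^3+\big(c^2+u((\rho-d)\beta+\vartheta)\big)\lambda^2-cu\big((\rho-1)\beta+\vartheta\big)\lambda-\beta u^2\vartheta .
\]
At $(m_0,b,d_0)$ we have $\vartheta=0$, and the polynomial equals $\lambda^3(d_0\lambda-c(1+d_0))$. The Jacobian of the reaction terms has rank one, so the zero eigenvalue has a single Jordan block. Hence there is a three-dimensional center manifold, of any prescribed finite smoothness, on which the system can be written as a scalar equation of third order.

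For nearby parameters, factor the polynomial as
\[
(d\lambda-e)(\lambda^3+a_2\lambda^2+a_1\lambda+a_0),
\]
with $e$ near $c(1+d_0)$. On the fold surface $\delta=0$, the coefficients of $\lambda$ and $\lambda^2$ in the quartic are
\[
-ea_1=-cu\beta(\rho-1),\qquad da_1-ea_2=c^2+u\beta(\rho-d).
\]
Thus $(\rho,d)\mapsto(a_1,a_2)$ is a local diffeomorphism. Together with the fold, this gives the form \eqref{nf} with independent parameters.

To check that $\chi\ne0$, keep $(a,d)=(b,d_0)$ and let $\delta\to0$. In \eqref{nf} the equilibria then have $x_1$ of exact order $\delta$, while $\mu=O(\delta^2)$. So $a_1/a_0\to\chi/2$. On the other hand, $ea_0=\beta u^2\vartheta$ and $ea_1=da_0+cu\vartheta$. Hence
\[
\frac{a_1}{a_0}=\frac de+\frac{c}{\beta u},
\]
which has a positive limit.

The quoted results now apply. The fourth eigenvalue stays away from the imaginary axis, so the leading eigenvalues are those on the center manifold. The resulting waves are close to a positive state, and hence are positive.
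\end{proof}

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:summary} lists the waves whose existence we have proved.

\begin{table}[h]
\caption{Traveling waves of \eqref{edp}. In the first four rows, $s$ is large, $c$ is small and $m$ is suitably chosen.}
\label{tab:summary}
\begin{tabular}{lll}
\hline
Wave type & Conditions & Result\\
\hline
Unstable pulse to $\mb q$ & $a>b$, $d>1$ (sharp) & Theorems~\ref{thm:exist}, \ref{thm:sharp}\\
Focus-focus pulse & $a>b$ and \eqref{range} & Theorem~\ref{thm:chaos}\\
$N$-pulses, for every $N$ & $a>b$ and \eqref{range} & Theorem~\ref{thm:chaos}\\
Wave trains, chaotic waves & $a>b$ and \eqref{range} & Theorem~\ref{thm:chaos}\\
Saddle-focus pulses, fronts & near $(m_0,b,d_0)$, any $c>0$ & Proposition~\ref{pro:saddle}\\
\hline
\end{tabular}
\end{table}

The analysis suggests explanations for several observations in~\cite{VAB}. Their focus-focus curve stays in $d>1$, which is what \eqref{poho} requires of slow pulses. The curve reaches $c=0$ at a finite diffusion ratio with an approximately quadratic shape. This is the expected form of a drift bifurcation, since $\Theta$ is even in $\gamma$. Their waves have small amplitude and occur very close to the fold, in agreement with \eqref{size} and with the expansion of $m_*$.

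The results have limits. The constants $c_0$ and $s_0$ are not explicit, so we do not certify the particular orbits computed in~\cite{VAB} at $s=100$ and $c=1$. At those values, \eqref{param} gives $\eps\approx0.045$ and $\gamma\approx0.33$. Theorem~\ref{thm:sharp} concerns slow pulses of size \eqref{size} with $cs\to\infty$, and it does not exclude other pulses. Instability is proved only for the primary pulses. Finally, two findings of~\cite{VAB} remain numerical: the Belyakov point, and the coexistence of fronts from $\mb p$ to $\mb q$ with the focus-focus pulse.

\end{document}
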